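\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\cerc}{{\mathbb S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\chio}{\chi_{\mathrm{orb}}}

\begin{document}

\title[The $\nu$-invariant of CR Seifert 3-manifolds]{A short computation of
the $\nu$-invariant of spherical Cauchy-Riemann Seifert 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Biquard and Herzlich for the
$\nu$-invariant of circle invariant spherical CR structures on Seifert
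manifolds. The manifold is filled by a disk bundle, with a K\"ahler metric
whose characteristic form $3c_2-c_1^2$ is the derivative of a square. Neither
the $\eta$-invariants of the Seifert manifold nor the divergent boundary
integrals have to be computed.
\end{abstract}
\maketitle

\section{Introduction.}

The $\nu$-invariant of a compact strictly pseudoconvex Cauchy-Riemann (CR)
$3$-manifold was defined by Biquard and Herzlich in \cite{BH1}. It is the limit
of a difference of two divergent quantities, a local boundary integral and
three times an $\eta$-invariant. In \cite{BH2} they found its value for a
family of spherical structures on Seifert manifolds, and drew from it
obstructions to complex hyperbolic and Einstein fillings. Our purpose is to
obtain this value without computing either of the two quantities.

\medskip

The manifolds are those of \cite{BH2}. Let $\Sigma$ be a compact connected
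orbifold Riemann surface with a metric of constant curvature, and let $L$ be a
Hermitian orbifold line bundle over $\Sigma$, of rational degree $d<0$, with a
unitary connection of constant curvature. At an orbifold point, a generator of
the local group $\ZM/\alpha\ZM$ acts on a base coordinate $z$ and a fiber
coordinate $v$ by
\begin{equation}\label{eq:weights}
(z,v)\longmapsto
\big(\ee^{2i\pi\beta/\alpha}z,\ \ee^{-2i\pi\gamma/\alpha}v\big),
\end{equation}
where $\beta$ and $\gamma$ are prime to $\alpha$. The unit circle bundle $X$ of
$L$ is then a smooth manifold. Lifting the complex structure of $\Sigma$ to the
horizontal distribution makes it a spherical CR manifold.

\begin{theo}[Biquard-Herzlich]\label{maintheo}
Let $X$ be as above, let $\chi$ be the orbifold Euler characteristic of
$\Sigma$, and let $(\alpha_j,\beta_j,\gamma_j)$, $1\leqslant j\leqslant n$, be
the data at the orbifold points. Then
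\begin{equation}\label{eq:nu}
\nu(X)=-d-3-\frac{\chi^2}{4d}-12\sum_{j=1}^{n}s(\alpha_j,\beta_j,\gamma_j),
\end{equation}
where $s(\alpha,\beta,\gamma)=\frac1{4\alpha}\sum\limits_{k=1}^{\alpha-1}
\cot\big(\frac{k\beta\pi}{\alpha}\big)\cot\big(\frac{k\gamma\pi}{\alpha}\big)$.
\end{theo}

The minus sign in \eqref{eq:weights} matters: our $\gamma$ is the weight on the
fiber of the positive bundle $L^*$. If one takes for $\gamma$ the weight on
$L$, as is done in the lens space example of \cite{BH2}, then the sign printed
there in front of the Dedekind sums has to be reversed. We confirm this on an
example in section~\ref{sec:lens}.

\medskip

We know of two earlier proofs. The one in \cite{BH2} expands each term of the
boundary integral, and subtracts the $\eta$-invariants of orbifold circle
bundles, which are supplied by a theorem of Ouyang \cite{Ou} extending work of
Komuro \cite{Ko}. The second, by Biquard, Herzlich and Rumin \cite{BHR}, also
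covers bases of variable curvature, which we do not consider. It shows by
invariant theory that $\nu$ differs from a multiple of a renormalized
$\eta$-invariant by a local term, identifies this term on left invariant
structures of $\cerc^3$, and then appeals to Ouyang's theorem again.

The proof below uses neither Ouyang's theorem nor this comparison. The
K\"ahler-Einstein metric which defines $\nu$ belongs to a family of K\"ahler
metrics depending on a function of one variable, and within this family it can
be closed up over the zero section of $L$. For the whole family, $3c_2-c_1^2$
is the derivative of a square. Its integral over the disk bundle is
$-(\chi-2d)^2/4d$, and \eqref{eq:nu} is then the Gauss-Bonnet and signature
formula for this disk bundle. Besides the definition of $\nu$, we only quote
that formula for smooth manifolds with boundary, and the $\eta$-invariant of
round lens spaces \cite{APS1,APS2}.

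\medskip

The tools are classical. The family of metrics is Calabi's \cite{Ca}, written
in the momentum coordinate as in \cite{HS}; its curvature is well known
\cite{ACG}, although we recompute it. The role of $3c_2-c_1^2$ for CR
boundaries was discovered by Burns and Epstein \cite{BE}, and the exact
K\"ahler-Einstein metric near infinity was used by Takeuchi \cite{Ta} to
compute their invariant on Sasakian $\eta$-Einstein manifolds. Evaluating
$\eta$-invariants by means of a filling goes back to \cite{APS1,APS2}; for
circle bundles, compare \cite{Ko,Ou}. The disk bundle appears in \cite{BH2} as
a check of \eqref{eq:nu} when it is complex hyperbolic, which is the case
$\chi=2d$ where our square vanishes. For a smooth base with $\chi<0$, the
square may also be viewed as the defect of a cone angle $\pi\chi/d$ in the
formulas of Atiyah and LeBrun \cite{AL}.

\medskip

Section~\ref{sec:comp} contains the whole proof. In section~\ref{sec:lens} we
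test the conventions and the hypotheses on lens spaces.

\section{Computation of the invariant}\label{sec:comp}

We keep the normalizations of \cite{BH2}. The contact form $\theta$ is half the
connection form of $X$, so that regular fibers have length $\pi$, and $\xi$ is
its Reeb field. Let $h$ be the multiple of the metric of $\Sigma$ whose area
form is $\dd\theta$, and let $R$ be its Gauss curvature. Since
$\int_\Sigma\dd\theta=-\pi d$, we have
\begin{equation}\label{eq:norm}
\int_X\theta\wedge\dd\theta=-\pi^2d,\qquad R=-\frac{2\chi}{d}.
\end{equation}

On an oriented Riemannian $4$-manifold, let $\Omega=e-p_1$ be the Euler form
minus the first Pontryagin form. For a K\"ahler metric, $\Omega=3c_2-c_1^2$.
The Gauss-Bonnet and signature theorems (\cite{APS1}; see \cite{EGH} for
metrics which are not products near the boundary) give, for a compact
manifold $N$,
\begin{equation}\label{eq:aps}
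b(\partial N)=\int_N\Omega-\chi(N)+3\tau(N),
\qquad b(Y):=B(Y)-3\eta(Y).
\end{equation}
Here, for a closed cooriented hypersurface $Y$, the number $\eta(Y)$ is the
$\eta$-invariant of the induced metric, and $B(Y)$ is the integral of a
universal polynomial in the second fundamental form and the ambient curvature.
Both change sign with the coorientation. We shall not need the expression
of $B$.

Endow $[r_0,+\infty[\,\times X$ with the complex structure which extends that
of $X$ by $J\partial_r=\ee^{-r}\xi$, and with a K\"ahler-Einstein metric
$\bar g$ whose K\"ahler form is
\begin{equation}\label{eq:jet}
\bar\omega=\dd\Big(\big(\ee^r-\tfrac R2+\tfrac{R^2}{12}\ee^{-r}\big)\theta\Big)
+o(\ee^{-2r}).
\end{equation}

\begin{defi}[\cite{BH1}, see also {\cite[section 2]{BHR}}]\label{def:nu}
One sets $\nu(X)=\lim_{r\to+\infty}b(\{r\}\times X)$, where $b$ is computed
with $\bar g$. The limit does not depend on the remainder in \eqref{eq:jet},
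nor on the normalization of $\theta$.
\end{defi}

Since the disk bundle of $L$ is an orbifold, we need the standard orbifold
version of \eqref{eq:aps} (compare \cite{Ka}), whose proof we recall. For $k$
and $l$ prime to $\alpha$, let $\Gamma(\alpha,k,l)\subset U(2)$ be generated by
$\operatorname{diag}(\ee^{2i\pi k/\alpha},\ee^{2i\pi l/\alpha})$. By
\cite[Proposition 2.12]{APS2}, the round metric satisfies
\begin{equation}\label{eq:etalens}
\eta\big(\cerc^3/\Gamma(\alpha,k,l)\big)=-4\,s(\alpha,k,l),
\end{equation}
the sphere being oriented as the boundary of the ball of $\CM^2$.

\begin{lem}\label{lem:orb}
Let $N$ be a compact oriented Riemannian $4$-orbifold whose only singularities
are interior points with oriented models $\CM^2/\Gamma(\alpha_j,k_j,l_j)$, and
set $\chio(N)=\chi(N)-\sum_j(1-1/\alpha_j)$. Then
\[
b(\partial N)=\int_N\Omega-\chio(N)+3\tau(N)+12\sum_js(\alpha_j,k_j,l_j).
\]
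\end{lem}

\begin{proof}
By Chern-Weil theory, we may make the metric flat near the singular points
without changing $\int_N\Omega$. Let $S_j$ be the boundary of a small ball
around the $j$-th point. Formula \eqref{eq:aps} for a Euclidean ball gives
$B(\cerc^3)=-1$, because $\eta(\cerc^3)=0$. As $B$ is local,
\eqref{eq:etalens} yields
\[ b(S_j)=-1/\alpha_j+12\,s(\alpha_j,k_j,l_j). \]
Now apply \eqref{eq:aps} to the complement of the balls. Its boundary term is
$b(\partial N)-\sum b(S_j)$, its Euler characteristic is
$\chio(N)-\sum1/\alpha_j$, and its signature is $\tau(N)$ since the $S_j$ are
rational homology spheres.
\end{proof}

We come to the only curvature computation of the proof. To a positive function
$u$ of a variable $x>0$, associate the metric
\[ g_u=\frac{\dd x^2}{xu}+xu\,\theta^2+x\,h \]
on the product of an interval with $X$.

\begin{lem}\label{lem:square}
The metric $g_u$ is K\"ahler, with K\"ahler form $\dd(x\theta)$, and
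\begin{equation}\label{eq:square}
\Omega=-\frac1{16\pi^2}\,\dd(w^2)\wedge\theta\wedge\dd\theta,
\qquad\text{where } w=xu'-u+R.
\end{equation}
For $u=x+R$, one has $w=0$ and $\operatorname{Ric}(g_u)=-\frac32g_u$.
\end{lem}

\begin{proof}
Write locally $h=|\zeta|^2$, with $\zeta$ a $(1,0)$-form on $\Sigma$. The
structure equations of $h$ provide a real $1$-form $a$ such that
\[
\dd\theta=\tfrac i2\,\zeta\wedge\bar\zeta,\qquad
\dd\zeta=ia\wedge\zeta,\qquad \dd a=R\,\dd\theta.
\]
We have $g_u=|\zeta_1|^2+|\zeta_2|^2$, where
\[
\zeta_1=\frac{\dd x}{\sqrt{xu}}+i\sqrt{xu}\,\theta,\qquad
\zeta_2=\sqrt x\,\zeta .
\]
The forms $\omega_k=\frac i2\zeta_k\wedge\bar\zeta_k$ are
$\omega_1=\dd x\wedge\theta$ and $\omega_2=x\,\dd\theta$, with sum
$\dd(x\theta)$. The equations
\[
\dd\zeta_1=\frac{i\,(xu)'}{2\sqrt{xu}}\,\dd x\wedge\theta
+i\sqrt{xu}\,\dd\theta,\qquad
\dd\zeta_2=\Big(\frac{\dd x}{2x}+ia\Big)\wedge\zeta_2
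\]
can be written $\dd\zeta_k+\sum_lA_{kl}\wedge\zeta_l=0$, with
\[
A=\frac12\begin{pmatrix}
i\,(xu)'\,\theta&-\sqrt u\,\bar\zeta\\[2pt]
\sqrt u\,\zeta& iu\,\theta-2ia
\end{pmatrix}.
\]
This matrix is skew-Hermitian, so it is the Levi-Civita connection and $g_u$ is
K\"ahler. Put $P=(xu)''$ and $Q=2(u-R)/x$. Since
$A_{12}\wedge A_{21}=-\frac i2u\,\dd\theta$, the curvature
$F=\dd A+A\wedge A$ is given by
\begin{align*}
F_{11}&=\dd A_{11}-\tfrac i2u\,\dd\theta=\tfrac i2\,(P\omega_1+u'\omega_2),\\
F_{22}&=\dd A_{22}+\tfrac i2u\,\dd\theta=\tfrac i2\,(u'\omega_1+Q\omega_2),\\
F_{21}&=\dd A_{21}+(A_{22}-A_{11})\wedge A_{21}
=\tfrac14u'\,\bar\zeta_1\wedge\zeta_2=-\overline{F_{12}}.
\end{align*}
In particular $F_{12}\wedge F_{21}=\frac14(u')^2\,\omega_1\wedge\omega_2$, and
\begin{align*}
4\pi^2\Omega=(\tr F)^2-3\det F
&=F_{11}^2+F_{22}^2-F_{11}\wedge F_{22}+3F_{12}\wedge F_{21}\\
&=\tfrac14\,(P-2u')(Q-2u')\,\omega_1\wedge\omega_2 .
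\end{align*}
The two factors are $P-2u'=xu''=w'$ and $Q-2u'=-2w/x$, which proves
\eqref{eq:square}. If $u=x+R$, then $P=Q=2$, and the Ricci form $i\tr F$ equals
$-\frac32(\omega_1+\omega_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheo}]
Choose a smooth function $u$ on $[1,+\infty[$, positive for $x>1$, such that
\[
xu=4(x-1)\ \text{ near } x=1,\qquad u=x+R\ \text{ for large } x.
\]
Identify $]1,+\infty[\,\times X$ with the complement of the zero section of $L$
by setting $x=1+t^2$, where $t$ is the norm in the fibers. For small $t$,
\[ g_u=\dd t^2+t^2(2\theta)^2+(1+t^2)\,h . \]
As $2\theta$ is the connection form, $g_u$ extends to a smooth orbifold metric
on $L$. Its K\"ahler orientation is the complex orientation of $L$.

For large $x$, define a coordinate $r$ by
\[
x=\frac{R}{\exp(R\ee^{-r})-1}
=\ee^r-\frac R2+\frac{R^2}{12}\ee^{-r}+O(\ee^{-3r}),
\]
with $x=\ee^r$ if $R=0$; the remainder is a convergent power series in
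$\ee^{-r}$. Then $\dd x=x(x+R)\ee^{-r}\dd r$, so $\zeta_1$ is proportional to
$\ee^{-r}\dd r+i\theta$, which means that $J\partial_r=\ee^{-r}\xi$. In this
region $g_u$ is K\"ahler-Einstein, and its K\"ahler form $\dd(x\theta)$
satisfies \eqref{eq:jet}. We may therefore take $\bar g=g_u$ in
Definition~\ref{def:nu}.

Let $N$ be the disk bundle $\{x\leqslant x_1\}$, with $x_1$ large. We have
$w(1)=R+4$ and $w(x_1)=0$, so \eqref{eq:square} and \eqref{eq:norm} give
\[
\int_N\Omega=\frac{(R+4)^2}{16\pi^2}\int_X\theta\wedge\dd\theta
=-\frac{(\chi-2d)^2}{4d}=\chi-d-\frac{\chi^2}{4d}.
\]
The orbifold $N$ retracts onto the zero section, which contains the singular
points and has self-intersection $d<0$. Hence $\chio(N)=\chi$ and $\tau(N)=-1$.
By \eqref{eq:weights} the local groups are
$\Gamma(\alpha_j,\beta_j,-\gamma_j)$, and $s$ is odd in its last argument.
Lemma~\ref{lem:orb} now reads
\[
b(\partial N)=\Big(\chi-d-\frac{\chi^2}{4d}\Big)-\chi-3
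-12\sum_{j=1}^ns(\alpha_j,\beta_j,\gamma_j).
\]
This does not depend on $x_1$, and is therefore equal to $\nu(X)$.
\end{proof}

\section{Lens spaces and remarks on the statement}\label{sec:lens}

This section is not needed for the proof. Let $L(p,q)=\cerc^3/\Gamma(p,1,q)$,
with its standard CR structure. Its invariant is deduced from \eqref{eq:nu} and
Ouyang's theorem in \cite{BH2}. Filling by a quotient of the ball gives it
directly, and so provides a test of \eqref{eq:nu}.

\begin{prop}[{\cite[Proposition 3.1]{BH2}}]\label{prop:lens}
One has
\[ \nu(L(p,q))=-\frac1p+12\,s(p,1,q). \]
\end{prop}

\begin{proof}
For the Hopf fibration of $\cerc^3$ we have $R=4$. With $u=x+4$ and
$x=4\sinh^2(\rho/2)$, the metric
\[ g_u=\dd\rho^2+4\sinh^2(\rho)\,\theta^2+4\sinh^2(\rho/2)\,h \]
is the complex hyperbolic metric in polar coordinates. As above it may serve as
$\bar g$, and $\Omega=0$ by Lemma~\ref{lem:square}. Apply Lemma~\ref{lem:orb}
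to the quotient of a large ball by $\Gamma(p,1,q)$, for which $\chio=1/p$ and
$\tau=0$.
\end{proof}

The space $L(p,1)$ is the circle bundle of degree $-p$ over the smooth sphere.
Since $12\,s(p,1,1)=(p-1)(p-2)/p$, both Theorem~\ref{maintheo} and
Proposition~\ref{prop:lens} give $p-3+1/p$. This checks the orientation in
\eqref{eq:etalens}.

The space $L(3,2)$ detects the sign in \eqref{eq:weights}. It is the circle
bundle of $L=\mathcal O(-1)/\Gamma(3,1,2)$, with $d=-\frac13$ and
$\chi=\frac23$. In the charts $(z_2/z_1,z_1)$ and $(z_1/z_2,z_2)$ of
$\mathcal O(-1)$, the generator has weights $(1,1)$ and $(2,2)$. So the pairs
$(\beta_j,\gamma_j)$ are $(1,-1)$ and $(2,-2)$, both Dedekind sums equal
$-\frac1{18}$, and \eqref{eq:nu} gives $-\frac73+\frac43=-1$, as does
Proposition~\ref{prop:lens}. Inserting the weights on $L$ in \eqref{eq:nu}
would give the wrong value $-\frac{11}3$.

Finally, the constant curvature of the base, which is a standing assumption in
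\cite{BH2}, cannot be replaced by sphericity alone. The standard sphere, with
the circle action of weights $(1,2)$, is an orbifold bundle with $d=-\frac12$,
$\chi=\frac32$ and one orbifold point of order $2$. The right-hand side of
\eqref{eq:nu} is then $-\frac{11}8$, whereas $\nu(\cerc^3)=-1$.

\end{document}
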